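# Condensed Fronts of Proliferating Lévy Walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the front in the non-linear kinetic equations for Lévy walkers with birth and death, in any dimension $d$, in a regime where the usual tangency condition for the front speed has no solution. The survival probability of a run decays as $\tau^{-\mu}$. Below an explicit critical death rate the front speed is exactly $u=v-\theta/p$, where $v$ is the walker's speed and $p$ does not depend on the death rate $\theta$. The front lags behind $ut$ by $(\mu+d-1)p^{-1}\log t$, which replaces the classical Bramson delay, and we identify the constant term. These laws arise because the front is seeded by a single long run. The proof needs no comparison principle. For uncorrelated births with a monotone birth term we also prove uniform convergence to a travelling wave.

**AMS subject classification:** 35Q92, 35B40, 35C07, 60K05.

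## 1 Introduction

A Lévy walker moves at constant speed $v$ in straight runs whose durations have a power-law tail [2]. Stage, Fedotov and Méndez [1] added density-dependent births and a death rate $\theta$ to this motion on the line. A formal hyperbolic scaling led them to a Hamiltonian $H(p)$ and to the front speed
$$u=\frac{H(p)}{p}=H'(p).\tag{1.1}$$
They gave conditions for $u=v$ when the running times are exponential or gamma-distributed. For power laws they evaluated $H/p$ numerically and observed that death can bring $u$ below $v$.

Condition (1.1) is the usual rule for a front pulled by its leading edge. For the Fisher equation in $\mathbb R^d$ it comes with a universal correction, due to Bramson [3] and Gärtner [4]: the front lies at
$$ut-\frac{d+2}{2p}\log t+O(1).\tag{1.2}$$
Graham [5] extended the one-dimensional result to compactly supported jump kernels. For Markovian kinetic equations, travelling waves and spreading speeds were obtained in [6, 7].

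The purpose of this paper is to show that Lévy walkers have a phase, which we call *condensed*, in which both (1.1) and (1.2) fail. We prove for the full non-linear equations that the front in direction $e$ lies at
$$\Big(v-\frac\theta p\Big)t-\frac{\mu+d-1}{p}\log t+\frac1p\log A(e)+\dots\tag{1.3}$$
The amplitude $A(e)$ is an explicit multiple of a discounted count of the runs started in direction $e$. The phase is not exceptional. In three dimensions, with uncorrelated births, it occurs for every $\mu>1$ and every birth rate, provided the death rate is small.

Several parts of this picture are known in other models. Bouin and Caillerie [7] showed that a kinetic Hamiltonian can have a singular point, so that the minimal speed need not satisfy a first-order condition. Finkelshtein, Kondratiev and Tkachov [8] proved uniqueness of waves in a similar degenerate case of a nonlocal Fisher equation. Condensation into one run occurs in the large deviations of a single run-and-tumble particle [9].

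The closest result is that of Barral, Hu and Madaule [10] for a discrete-time branching random walk on the line. They proved that, outside the so-called boundary case, the extreme particle makes one large jump, and that the tail exponent then sets the logarithmic correction. We take this mechanism from them. Their theorem does not apply here, since our equations do not describe the extreme particle of a branching process and are in general not order preserving. To our knowledge (1.3) is the first result of this kind for a kinetic equation.

## 2 Proliferating Lévy Walkers

Let $n(t,x,\omega,\tau)$ be the density of walkers at $x\in\mathbb R^d$ with direction $\omega$ and running time $\tau$. Brackets $\langle\cdot\rangle$ denote the mean over the unit sphere, whose area is $|\mathbb S|$. For $d=1$ we have $\omega=\pm1$ and $|\mathbb S|=2$. We write $\rho_\omega=\int n\,d\tau$ and $\rho=\langle\rho_\omega\rangle$.

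A walker ends its run at rate $\gamma(\tau)$ and then picks a uniform direction. It dies at rate $\theta\ge0$ and gives birth at rate $f(\rho)$. A daughter starts with zero running time. She keeps her mother's direction with probability $\alpha\in[0,1]$ and otherwise picks a uniform one. Thus
$$\partial_tn+\partial_\tau n+v\omega\cdot\nabla n=-(\gamma+\theta)n,\qquad n|_{t=0}=\rho^0(x)\delta(\tau),$$
$$j:=n|_{\tau=0}=\Big\langle\int\gamma n\,d\tau\Big\rangle+f(\rho)\big[\alpha\rho_\omega+(1-\alpha)\rho\big].\tag{2.1}$$

### 2.1 Models A and B

For $d=1$, integration over $\tau$ gives the equations of [1] with correlation parameter $\kappa=(1+\alpha)/2$. **Model A** is $\alpha=1$ and **Model B** is $\alpha=0$. We do not treat Model C of [1], in which running times are inherited.

### 2.2 Assumptions

Let $\Psi(\tau)=\exp(-\int_0^\tau\gamma)$, $\psi=\gamma\Psi$ and $m=\int_0^\infty\Psi$. We assume the following throughout.

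* The rate $\gamma$ is continuous and positive, $\gamma(\tau)\to0$, and $\Psi(\tau)\sim(\tau_0/\tau)^\mu$ with $\mu>0$. The example $\gamma=\mu/(\tau_0+\tau)$ of [1] is included.
* The function $f:[0,\infty)\to[0,r]$ is Lipschitz, $f(0)=r>0$, and $G(\rho)=\rho f(\rho)$ is bounded.
* The initial density $\rho^0\ge0$ is continuous, non-zero and supported in $|x|\le R_0$.
* With $\nu=\mu+(d-3)/2$ and the convention $\alpha rm=0$ for $\alpha=0$,
$$(1+\alpha)rm<1\ \text{ if } d=1,\qquad \alpha rm<1\ \text{ and }\ \nu>0\ \text{ if } d\ge2.\tag{2.2}$$

We set $\beta=\mu+d-1$. Hats denote Laplace transforms, and $*$ is convolution in time.

## 3 Single equation for the flux of new runs

For a kernel $k(\tau)$, define transport along a run by
$$(k\circ\varphi)(t,x,\omega)=\int_0^tk(\tau)e^{-\theta\tau}\varphi(t-\tau,x-v\tau\omega,\omega)\,d\tau .$$
Then $k_1\circ(k_2\circ\varphi)=(k_1*k_2)\circ\varphi$. With $n_0=\rho^0(x)\delta(t)$, the method of characteristics gives
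$$\rho_\omega=\Psi\circ(j+n_0),\qquad j=b+\alpha f(\rho)\rho_\omega,\qquad b=\langle\psi\circ(j+n_0)\rangle+(1-\alpha)G(\rho).\tag{3.1}$$
This Volterra system is locally Lipschitz with linear growth. It therefore has a unique global continuous solution, which is non-negative and supported in $|x|\le R_0+vt$. The function $b(t,x)$ is the isotropic part of the flux of new runs.

Let $L=(r-f(\rho))\rho_\omega$ be the births lost to competition, so that $0\le L\le\min(r,C\rho)\rho_\omega$. Put
$$W=b+n_0-\alpha L,\qquad P=\sum_{k\ge1}(\alpha r)^{k-1}\Psi^{*k},\qquad q=\psi+\alpha r\,\psi*P+(1-\alpha)rP .$$
From (3.1) we have $j+n_0=W+\alpha r\rho_\omega$. Solving along each ray gives $\rho_\omega=P\circ W$, and hence
$$j+n_0=W+\alpha rP\circ W,\qquad b=\langle q\circ W\rangle-(1-\alpha)\langle L\rangle .\tag{3.2}$$

We also use the majorant $B=\langle q\circ(b+n_0)\rangle$. The next two lemmas are proved in Appendix A.

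**Lemma 1.** *As $\tau\to\infty$, $P\sim\Psi/(1-\alpha rm)^2$ and $q\sim rP$. Both kernels are comparable to $(1+\tau)^{-\mu}$. If $\alpha>0$, they are integrable and $q*P\le Cq$.*

Since $L\ge0$, it follows that
$$b\le B,\qquad\rho\le CB,\qquad\rho_\omega\le P\circ(b+n_0),\qquad B\le\langle q\circ(B+n_0)\rangle .\tag{3.3}$$

**Lemma 2.** *If $\theta>0$, then $j$, $B$ and $\rho_\omega$ are bounded. If $\theta=0$, then $\sup_xB$ grows at most polynomially in $t$.*

## 4 Front Propagation

### 4.1 Hamiltonian and critical momentum

Fix a unit vector $e$. A run falls behind a walker moving straight along $e$ by the distance
$$\ell=v\tau(1-\omega\cdot e).$$
The linearisation of (3.2) has the solution $e^{Ht-p'e\cdot x}$ when $w=H+\theta-vp'$ satisfies
$$Q(w,p'):=\Big\langle\int_0^\infty q(\tau)e^{-w\tau-p'\ell}\,d\tau\Big\rangle=1,\qquad\hat q=\frac{\hat\psi+(1-\alpha)r\hat\Psi}{1-\alpha r\hat\Psi}.\tag{4.1}$$
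For $d=1$ and $\alpha=1,0$ this is the Hamilton–Jacobi relation of [1] for Models A and B. Because $q$ has a power-law tail, only $w\ge0$ is admissible.

The mean $\langle e^{-p'\ell}\rangle$ is comparable to $(1+\tau)^{-(d-1)/2}$, so $Q(0,p')$ is finite for $p'>0$. It decreases strictly from $\int q=1+rm/(1-\alpha rm)>1$. Its limit as $p'\to\infty$ is $0$ for $d\ge2$ and $\frac12\int q$ for $d=1$. By (2.2) there is a unique $p>0$ with
$$Q(0,p)=1.\tag{4.2}$$
This *critical momentum* does not depend on $\theta$.

Let $\mathbb E$ denote expectation under the probability law $q(\tau)e^{-p\ell}\,d\tau\,d\omega$, with $d\omega$ normalised. Under this law $\tau$ has a density comparable to $(1+\tau)^{-1-\nu}$, and $\mathbb Ee^{p\ell/2}=Q(0,p/2)<\infty$. Define
$$\theta_c=\frac{p\,\mathbb E\ell}{\mathbb E\tau},\qquad u=v-\frac\theta p.\tag{4.3}$$
Then $\theta_c>0$ exactly when $\nu>1$. We have $\theta_c<pv$, because $\mathbb E[\tau\,\omega\cdot e]>0$. We also have $\theta_c<r$, by Jensen's inequality applied to $\mathbb Ee^{p\ell-r\tau}=\hat q(r)=1$.

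The **condensed phase** consists of the cases $\theta=0$ and $0<\theta<\theta_c$. We set $\sigma=1$ in the first case and $\sigma=1-\theta/\theta_c$ in the second.

**Proposition 1.** *(a) If $0<\theta<\theta_c$, then (4.1) defines $H(p')$ only for $p'\le p$, and $H(p')/p'\ge u>H'(p')$ on $(0,p]$. In particular (1.1) has no solution.*

*(b) If $\theta>\theta_c$, then $\rho(t,x)\le Ce^{-p'(|x|-u't)}$ for some $p'>0$ and $u'<v-\theta/p$.*

*Proof.* (a) For $p'>p$ we have $Q(w,p')<1$ for all $w\ge0$. The function $Q$ is convex in $(H,p')$, so $H$ is convex. Differentiating $\mathbb Ee^{-w\tau+(p-p')\ell}=1$ gives $H'(p-)=v-\theta_c/p<u$. Since $H(p)=up$, convexity gives both inequalities.

(b) Choose $\theta_c<c<\theta$, and put $p'=(1-\delta)p$ and $w=c\delta$. Since $\mathbb E(p\ell-c\tau)<0$, we have $Q(w,p')=\mathbb Ee^{\delta(p\ell-c\tau)}<1$ for small $\delta>0$. Let $H=w+vp'-\theta$. By (3.3), the function $e^{p'e\cdot x-Ht}B$ is at most a constant plus its own convolution with a kernel of mass $Q(w,p')$. It is therefore bounded, uniformly in $e$. Finally,
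$$u'=\frac H{p'}=v-\frac{\theta-c\delta}{(1-\delta)p}<v-\frac\theta p.\qquad\square$$

### 4.2 Position of the front

Introduce the front coordinate
$$\zeta(t,x)=|x|-ut+\frac\beta p\log t,$$
and the discounted number of runs started in direction $e$,
$$M(e)=\int e^{pe\cdot y}\rho^0(y)\,dy+\int_0^\infty\!\!\int e^{p(e\cdot y-us)}j(s,y,e)\,dy\,ds .$$
With $\bar P=\langle\int_0^\infty P(\tau)e^{-p\ell}d\tau\rangle$, set
$$A(e)=\frac{r\tau_0^\mu\,\bar P\;M(e)}{(1-\alpha rm)\,|\mathbb S|\,\mathbb E\ell\;\sigma^\mu\,(uv\sigma)^{(d-1)/2}}.\tag{4.4}$$

**Theorem 1.** *In the condensed phase, $A$ is finite, positive and continuous, and the following hold.*

*(i) $\rho(t,x)\le Ce^{-p\zeta(t,x)}$ for all $x$ and all $t\ge1$.*

*(ii) There is a bounded function $\mathcal E$ with $\mathcal E(\zeta)\to0$ as $\zeta\to+\infty$, such that*
$$\limsup\big|e^{p\zeta}\rho(t,x)-A(e)\big|\le\mathcal E(\zeta)$$
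*along every sequence with $t\to\infty$, $\zeta(t,x)\to\zeta$ and $x/|x|\to e$.*

Let $R_h(t,e)=\sup\{R:\rho(t,Re)\ge h\}$ be the position of the level $h$. Part (ii) controls bounded ranges of $\zeta$, and part (i) excludes the level $h$ further ahead. Together they give
$$\lim_{h\to0}\ \limsup_{t\to\infty}\ \sup_e\Big|R_h(t,e)-ut+\frac{\mu+d-1}{p}\log t-\frac1p\log\frac{A(e)}h\Big|=0 .\tag{4.5}$$
In particular every sufficiently small level lies at $ut-(\beta/p)\log t+O(1)$. By Proposition 1(b), the range of death rates for the speed law cannot be extended beyond $\theta_c$.

For Model B we can describe the whole profile.

**Theorem 2.** *Let $\alpha=0$ and $0<\theta<\theta_c$. Suppose that $G$ is non-decreasing with Lipschitz constant $r$, and that $(f(\rho)-\theta)(1-\rho)>0$ for $\rho\ne1$. Then there is a continuous, strictly decreasing travelling wave $U$ of speed $u$, with $U(-\infty)=1$ and $U(y)\sim e^{-py}$ as $y\to+\infty$, such that*
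$$\sup_{x\neq0}\Big|\rho(t,x)-U\Big(\zeta(t,x)-\frac1p\log A\big(x/|x|\big)\Big)\Big|\longrightarrow0 .$$

The birth rate $f(\rho)=r/(1+(r/\theta-1)\rho)$ satisfies these hypotheses. Under them, every level $h\in(0,1)$ is located up to $o(1)$.

### 4.3 Examples

**One dimension.** Let $2\kappa rm<1$. Then $p$ solves $\hat q(0)+\hat q(2pv)=2$. Consider the superdiffusive range $1<\mu<2$ of [1]. Without death, the front has speed $v$ but falls behind the fastest walkers by $(\mu/p)\log t$. Any positive death rate brings the speed strictly below $v-\theta/p$. For $\mu>2$ the speed equals $v-\theta/p$ throughout $0\le\theta<\theta_c$.

**Two dimensions.** Let $\alpha rm<1$. The condensed phase contains $\theta=0$ if $\mu>1/2$, and an interval of positive death rates if $\mu>3/2$. The delay is $(\mu+1)p^{-1}\log t$.

**Three dimensions.** Let $\alpha rm<1$ and $\mu>1$. The variable $1-\omega\cdot e$ is uniform on $[0,2]$, so
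$$\int_0^{2pv}\hat q(s)\,ds=2pv,\qquad\theta_c=2pv\,\frac{1-\hat q(2pv)}{\hat q(0)-\hat q(2pv)} .$$
The delay is $(\mu+2)p^{-1}\log t$, whereas (1.2) has the coefficient $5/2$.

## 5 The Long Run

We now prove the theorems, assuming the condensed phase throughout. We use three facts from renewal theory [11, Ch. XI] about a random walk whose steps have finite positive mean.

* (R1) The number of visits to a unit interval has a second moment bounded uniformly in the interval.
* (R2) The expected number of such visits tends to zero as the interval moves to $-\infty$.
* (R3) Suppose the steps are non-negative and non-arithmetic, with mean $\bar\ell$ and partial sums $\Lambda_k$. If $\chi$ is continuous with compact support, then $\sum_k\mathbb E\chi(\Lambda_k-y)\to\bar\ell^{-1}\int\chi$ as $y\to\infty$.

### 5.1 The backward walk

Fix $(t,x)$ with $t$ large, and a unit vector $e$ with $x=|x|e$. Constants never depend on $e$. Put $z(s,y)=e\cdot y-us$, and write $\tilde\varphi$ or $[\varphi]^\sim$ for $e^{pz}\varphi$. Since $p(v-u)=\theta$,
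$$[k\circ\varphi]^\sim(s,y,\omega)=\int_0^sk(\tau)e^{-p\ell}\,\tilde\varphi(s-\tau,y-v\tau\omega,\omega)\,d\tau .\tag{5.1}$$
Thus $[\langle q\circ\varphi\rangle]^\sim$ is an expectation under $\mathbb E$.

Let $(\tau_i,\omega_i)$ be independent steps with this law, and define
$$(t_k,x_k)=(t,x)-\sum_{i\le k}(\tau_i,v\tau_i\omega_i).$$
Let $T_k$, $\Lambda_k$ and $S_k$ be the partial sums of $\tau$, $\ell$ and $\xi=\ell-(v-u)\tau$. Then
$$z(t_k,x_k)=z(t,x)+S_k,\qquad\mathbb E\xi=\sigma\,\mathbb E\ell>0 .$$

If $\theta>0$ we put $a=1$. If $\theta=0$ we fix $0<a<\min(\nu,1)$. In both cases $a<\nu$, so $\mathbb E\tau^a<\infty$. For functions of $(y,\omega)$ we use the norm
$$\|\varphi\|=\int\sup_{|y'-y|\le1,\ \omega}|\varphi(y',\omega)|\,dy .$$
Let $\Omega_k$ be the event that $\tau_1,\dots,\tau_k\le\varepsilon t$. The next two lemmas are proved in Appendix B.

**Lemma 3.** $\int_0^\infty\|\tilde B(s)\|\,ds\le C$.

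**Lemma 4.** *There is $\eta>0$ such that, for every sufficiently small $\varepsilon>0$,*
$$\sum_k\mathbb P\big(\Omega_k,\ T_k\ge t/2,\ S_k\le\eta t^a\big)=O(t^{-\beta-1}).$$

Fix such an $\varepsilon$ with $\varepsilon<\sigma/4$ and $(v-u)\varepsilon<\eta/4$. Split each kernel into a short part $k^{\rm s}=k1_{\tau\le\varepsilon t}$ and a long part $k^{\rm l}=k1_{\tau>\varepsilon t}$. For functions $F$ that vanish at negative times, define
$$\mathcal GF=\sum_{k\ge0}\mathbb E\big[1_{\Omega_k}\tilde F(t_k,x_k)\big].$$
By (R1), $\sum_k\mathbb P(t_k\ge0)\le Ct$. (If $\mathbb E\tau=\infty$, apply (R1) to $\min(\tau,1)$.)

The effect of one long run is computed in Appendix C.

**Lemma 5.** *Consider a source $\varphi(y,\omega)\delta_{s'}$ at time $s'\ge0$, and let $\tilde\varphi=e^{pz(s',y)}\varphi$.*

*(a) If $0\le k\le c\,t^{-\mu}1_{\tau>\varepsilon t}$, then $\mathcal G\langle k\circ(|\varphi|\delta_{s'})\rangle\le Cc\,t^{-\beta}\|\tilde\varphi\|$.*

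*(b) Let $s'$ be fixed and let $\varphi$ be continuous with compact support. Let $t\to\infty$ with $\zeta(t,x)$ bounded and $e\to e_\infty$. Then*
$$t^\beta\,\mathcal G\langle q^{\rm l}\circ(\varphi\delta_{s'})\rangle\to c_0\int e^{p(e_\infty\cdot y-us')}\varphi(y,e_\infty)\,dy,$$
*where*
$$c_0=\frac{r\tau_0^\mu}{(1-\alpha rm)^2\,|\mathbb S|\,\mathbb E\ell\;\sigma^\mu(uv\sigma)^{(d-1)/2}} .$$

### 5.2 Upper bound

Iterating the short part of the last inequality in (3.3) gives
$$\tilde B(t,x)\le\mathcal G\langle q^{\rm l}\circ(B+n_0)\rangle+\mathcal G\langle q^{\rm s}\circ n_0\rangle .$$
The remainder of the iteration vanishes because $t_k\to-\infty$. By Lemmas 3 and 5(a), the first term is at most $Ct^{-\beta}$.

Suppose that $z(t,x)\ge-\eta t^a/2$. The function $[\langle q^{\rm s}\circ n_0\rangle]^\sim$ is bounded. It is non-zero at $(t_k,x_k)$ only if $t_k\le\varepsilon t$ and $z(t_k,x_k)\le(v-u)\varepsilon t+R_0$. For large $t$ this forces $T_k\ge t/2$ and $S_k\le\eta t^a$. Lemma 4 then gives
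$$\mathcal G\langle q^{\rm s}\circ n_0\rangle=O(t^{-\beta-1}).\tag{5.2}$$

If instead $z(t,x)<-\eta t^a/2$, Lemma 2 gives $\tilde B(t,x)\le Ct^{-\beta}$ directly. We conclude that
$$B(s,y)\le C(1+s)^{-\beta}e^{-p(|y|-us)}\qquad\text{for all } s\ge0,\ y.\tag{5.3}$$
This proves Theorem 1(i).

It also gives a bound that is integrable in $s$ and uniform in $e$:
$$\|\tilde B(s)\|\le C(1+s)^{a-\nu-1}.\tag{5.4}$$
Indeed, the integral of $e^{-p(|y|-e\cdot y)}$ over a sphere of radius $R$ is at most $C(1+R)^{(d-1)/2}$. For $\theta>0$ we integrate over $R\le vs+R_0+1$. For $\theta=0$ we integrate over $vs-s^a\le R\le vs+R_0+1$ and use Lemma 2 for smaller $R$.

### 5.3 The leading edge

Let $t\to\infty$, $\zeta(t,x)\to\zeta$ and $e\to e_\infty$. Iterating the short part of (3.2) gives the identity
$$\tilde b(t,x)=\mathcal G\langle q^{\rm l}\circ W\rangle+\mathcal G\langle q^{\rm s}\circ n_0\rangle-\mathcal GV,\qquad V=(1-\alpha)\langle L\rangle+\alpha\langle q^{\rm s}\circ L\rangle\ge0.\tag{5.5}$$
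The middle term is negligible by (5.2).

**Step 1: the seed.** Split $W$ at a fixed time $s_1$. Lemma 5 and dominated convergence apply to the part with $s\le s_1$.

After multiplication by $t^\beta$, the part of $b$ with $s>s_1$ contributes at most $C\int_{s_1}^\infty\|\tilde B(s)\|ds$.

For the part of $\alpha L$ with $s>s_1$ we use $L\le rP\circ(b+n_0)$. A source at time $s$ then acts through the kernel $q^{\rm l}*(P1_{(s_1-s,\infty)})$. This kernel is supported in $\tau>\varepsilon t$ and is bounded by $Ct^{-\mu}\int_{(s_1-s)^+}^\infty P$. By Lemma 5(a), the contribution is at most
$$C\alpha\int_{[0,\infty)}\|(\tilde b+\tilde n_0)(s)\|\Big(\int_{(s_1-s)^+}^\infty P\Big)ds .$$

By (5.4), both bounds tend to zero as $s_1\to\infty$, uniformly in $e$. Since $\ell=0$ for $\omega=e$, the same two expressions bound $\int_{s>s_1}\int|\tilde W(s,y,e)|\,dy\,ds$. Hence $I(e)=\iint\tilde W(s,y,e)\,dy\,ds$ converges absolutely and is continuous in $e$.

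Now take $\omega=e$ in the first equation of (3.2) and integrate using (5.1). This gives $M(e)=I(e)/(1-\alpha rm)$. So $M$ is finite and continuous, and it is positive by its definition. We have shown that
$$t^\beta\,\mathcal G\langle q^{\rm l}\circ W\rangle\to c_0(1-\alpha rm)M(e_\infty)=A(e_\infty)/\bar P .\tag{5.6}$$

**Step 2: competition.** Let $g(\zeta)=\sum_k\mathbb Ee^{-p|\zeta+S_k|}$. By (R1) and (R2), $g$ is bounded and $g(\zeta)\to0$ as $\zeta\to+\infty$. We claim that
$$\limsup t^\beta\,\mathcal GV\le Cg(\zeta)\qquad\text{for }\zeta\ge0.\tag{5.7}$$

*The case $\theta>0$.* Put $L^*=\langle L\rangle$ if $\alpha=0$, and $L^*=\sup_\omega L$ otherwise. The operator $q^{\rm s}\circ$ adds one short step to the walk, so $\mathcal GV\le\mathcal GL^*$.

Write $\zeta_e=z(s,y)+(\beta/p)\log(1+s)$. By (5.3), $\rho\le Ce^{-p\zeta_e}$. If $\alpha>0$, we split $P\circ(b+n_0)$ at $\tau=s/2$, using (5.3) for the shorter runs and Lemma 2 for the longer ones. This gives $\rho_\omega\le C(e^{-p\zeta_e}+e^{-\theta s/2})$.

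We use $L\le C\rho\rho_\omega$ where $\zeta_e\ge0$, and $L\le C$ where $\zeta_e<0$. In all cases
$$\tilde L^*(s,y)\le C(1+s)^{-\beta}\big(e^{-p|\zeta_e|}+e^{-\theta s/2}\big).$$
There are three kinds of terms in $\mathcal GL^*$.

* If $t_k\ge t/2$, then $\zeta_e(t_k,x_k)=\zeta+S_k+O(1)$. These terms sum to at most $Ct^{-\beta}g(\zeta)+Cte^{-\theta t/4}$.
* If $t_k<t/2$ and $S_k\le\eta t$, the terms sum to $O(t^{-\beta-1})$ by Lemma 4.
* If $S_k>\eta t$, then $z(t_k,x_k)>\eta t/2$. On the support of the solution this forces $t_k\ge ct$ for some $c>0$, so the sum is exponentially small.

*The case $\theta=0$.* Now $\xi=\ell\ge0$, so $z$ does not decrease backwards along any run. Let $t/2\le s\le t$. By (5.3), $\rho\le Ct^{-\beta}e^{-pz(s,y)}$ on every short run that ends at $(s,y)$. Using $L\le C\rho\rho_\omega$, together with $q*P\le Cq$ when $\alpha>0$, we obtain
$$V(s,y)\le Ct^{-\beta}e^{-pz(s,y)}B(s,y).$$
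Hence $\tilde V(t_k,x_k)\le Ct^{-\beta}e^{-p(\zeta+S_k)}$ for $t_k\ge t/2$.

For $t_k<t/2$ we use $\tilde V\le C\tilde B\le C$, which follows from $L\le r\rho_\omega$. Lemma 4 disposes of the terms with $S_k\le\eta t^a$. The remaining terms vanish, because the solution is supported in $z\le R_0$. This proves (5.7).

Combining (5.2), (5.3) and (5.5)–(5.7) gives
$$\limsup\big|e^{p\zeta}b(t,x)-A(e_\infty)/\bar P\big|\le g_1(\zeta),\tag{5.8}$$
where $g_1=Cg$ on $[0,\infty)$ and $g_1=C$ elsewhere.

**Step 3: the density.** At the point $(t,x)$,
$$\rho=\langle P^{\rm s}\circ b\rangle+\langle P^{\rm l}\circ W\rangle-\alpha\langle P^{\rm s}\circ L\rangle .$$
Since $P\le Cq$, the last term is at most $CV$, and (5.7) controls it.

The middle term is $o(t^{-\beta}e^{-pz})$. Indeed, sources at times $s\le s_1$ do not contribute for large $t$, because they are compactly supported and $vt-|x|\to\infty$. Later sources are controlled by the bounds in Step 1.

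In the first term, $t^\beta\tilde b(t-\tau,x-v\tau\omega)$ is bounded by (5.3). For a fixed step, the front coordinate of this point tends to $\zeta+\xi$ and its direction tends to $e_\infty$. We apply (5.8) and Fatou's lemma under the finite measure $Pe^{-p\ell}d\tau\,d\omega$, whose mass is $\bar P$. This proves Theorem 1(ii), with
$$\mathcal E(\zeta)=Cg_1(\zeta)+C\,\mathbb Eg_1(\zeta+\xi).\qquad\square$$

### 5.4 Convergence to the travelling wave

We now prove Theorem 2. Here $j=b$ and $q=\psi+r\Psi$. The Lipschitz condition on $G$ is the one used by Diekmann and Kaper [12] for uniqueness of waves.

**The limit exists.** Let $\zeta'=\zeta-p^{-1}\log A(x/|x|)$. Let $O_j(y)$ be the difference between the upper and lower limits of $j$ as $t\to\infty$ and $\zeta'\to y$. Define $O_\rho$ in the same way.

A fixed backward step changes $\zeta'$ by $\xi+o(1)$. Since $j$ is bounded and $\theta>0$, Fatou's lemma in (3.1) gives
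$$O_\rho(y)\le\Big\langle\int\Psi e^{-\theta\tau}O_j(y+\xi)\,d\tau\Big\rangle,\qquad O_j(y)\le\Big\langle\int\psi e^{-\theta\tau}O_j(y+\xi)\,d\tau\Big\rangle+rO_\rho(y).$$
Thus $\tilde O(y)=e^{py}O_j(y)$ satisfies $\tilde O(y)\le\mathbb E\tilde O(y+\xi)$. It is bounded by (5.3), and it tends to zero at $+\infty$ by (5.8). Since $S_k\to+\infty$, iteration gives $\tilde O=0$.

So $j$ and $\rho$ converge to continuous functions $J(\zeta')$ and $U(\zeta')$, uniformly on bounded ranges of $\zeta'$. By dominated convergence, $(J,U)$ is a planar wave solution of (3.1) with speed $u$. Theorem 1 gives $U(y)\sim e^{-py}$ and extends the uniform convergence to $\zeta'\to+\infty$.

**Monotonicity.** Let $c>0$. Since $G$ is non-decreasing, $e^{py}(J(y+c)-J(y))^+$ satisfies the same inequality as $\tilde O$. It is bounded and vanishes for large $y$, so it is zero. Hence $J$ and $U$ are non-increasing. If $U(y)=U(y+c)$ at one point, then $J(\cdot+c)=J$ everywhere, because $\xi$ has full support. This contradicts the decay of $J$.

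**Behind the front.** We have $\hat\psi(\theta)+r\hat\Psi(\theta)=1+(r-\theta)\hat\Psi(\theta)>1$. Choose $\tau_1$ so that the corresponding integrals $\psi_1,\Psi_1$ over $[0,\tau_1]$ satisfy $\psi_1+r\Psi_1>1$. Then $\psi_1c+G(\Psi_1c)>c$ for all small $c>0$.

Fix $y_1$ large, then $T$ large, and consider the region $\{t\ge T,\ \zeta\le y_1\}$. A backward step of duration at most $\tau_1$ can leave it only into one of two sets.

* The first is a strip $y_1<\zeta\le y_1+C$, where $j$ is bounded below by (5.8).
* The second is the compact set $\{T-\tau_1\le t\le T,\ \zeta\le y_1+C\}$. If $\rho^0(x_0)>0$, this set lies inside the cone $|x-x_0|<vt$. There $j>0$, since $\psi>0$ and two runs join $(0,x_0)$ to any point of the cone.

Take $c$ small enough that $j>c$ on both sets. At a first point of the region where $j=c$, equation (3.1) would give $j\ge\psi_1c+G(\Psi_1c)>c$. Hence $j>c$ throughout the region.

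Let $0<j_-\le j_+$ be the lower and upper limits of $j$ as $t\to\infty$ and $\zeta\to-\infty$. Fatou's lemma in (3.1), with $1-\hat\psi(\theta)=\theta\hat\Psi(\theta)$, gives
$$f\big(\hat\Psi(\theta)j_-\big)\le\theta\le f\big(\hat\Psi(\theta)j_+\big).$$
Therefore $\hat\Psi(\theta)j_\pm=1$. So $\rho\to1$ in this limit and $U(-\infty)=1$, which completes the proof. $\square$

## 6 Conclusion

For the non-linear equations of proliferating Lévy walkers we have found a phase in which the front speed is exactly linear in the death rate. In this phase the logarithmic delay measures the tail exponent of the running times. The proof also shows how such a front forms. Walkers that start a run at an early time travel straight for a fraction $\sigma=1-\theta/\theta_c$ of the elapsed time. Their descendants multiply ahead of the front until it reaches them.

We have not determined the delay at $\theta=\theta_c>0$, and for $\theta>\theta_c$ we have proved only an upper bound on the speed. The strongly anomalous case on the line lies outside (2.2). For $\alpha>0$ or $\theta=0$, our results locate the leading edge but do not describe the profile behind it.

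## Appendix A

**Proof of Lemma 1.** For $\alpha=0$ we have $P=\Psi$ and $q=(\gamma+r)\Psi$, and the claims are immediate.

Let $\alpha>0$, so that $\mu>1$. We use the standard argument for subexponential densities [13]. Suppose that $k_1,k_2$ are bounded and that $k_i/\Psi\to c_i$. Splitting the convolution at $\tau/2$ and using dominated convergence gives
$$\frac{k_1*k_2}{\Psi}\to c_1\int k_2+c_2\int k_1 .$$
Hence $\Psi^{*k}\sim km^{k-1}\Psi$.

Among $k$ durations that sum to $\tau$, one is at least $\tau/k$. Therefore
$$\Psi^{*k}(\tau)\le km^{k-1}\Psi(\tau/k)\le Ck^{1+\mu}m^{k-1}\Psi(\tau).$$
Since $\alpha rm<1$, we may sum the asymptotics term by term to obtain that of $P$. Since $\psi=o(\Psi)$, we get $\psi*P\sim P$, and so $q\sim rP$. Both kernels are continuous and positive, which gives the remaining claims. $\square$

**Proof of Lemma 2.** By (3.3) it suffices to bound $b$.

If $\alpha=0$, the birth term in (2.1) is bounded. The same holds if $d=1$, since then $\rho_\omega\le2\rho$. In these cases $j\le C+\langle\psi\circ j\rangle$. This gives $j\le C$ for $\theta>0$, and $j\le C(1+t)$ for $\theta=0$.

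Now let $d\ge2$ and $\alpha>0$. The solution satisfies the balance law
$$\partial_t\rho+\nabla\cdot\langle v\omega\rho_\omega\rangle=G(\rho)-\theta\rho .$$
For $\theta>0$, testing against $e^{-\theta|x-x_0|/2v}$ bounds the mass in every unit ball by a constant. For $\theta=0$, the total mass is at most $C(1+t)^{d+1}$. The same bounds hold for $b$, because $b\le C\rho$.

By (3.2), $b\le C+\langle q\circ\langle q\circ b\rangle\rangle$. The operator on the right is convolution with a finite measure on space-time. This measure has a density, because the map
$$(\tau_1,\omega_1,\tau_2,\omega_2)\mapsto(\tau_1+\tau_2,\ v\tau_1\omega_1+v\tau_2\omega_2)$$
is a submersion wherever $\omega_1\ne\omega_2$. Split the density into a bounded, compactly supported part and a part of mass at most $1/2$. The first part is controlled by the mass bound. The second is absorbed into the supremum of $b$ over $[0,t]\times\mathbb R^d$. $\square$

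## Appendix B

**Proof of Lemma 3.** Let $B^*(s,y)=\sup_{|y'-y|\le1}\tilde B(s,y')$ for $0\le s\le T$, and let $B^*=0$ at other times. By (3.3) and (5.1),
$$B^*(s,y)\le B_0^*(s,y)+\mathbb EB^*(s-\tau,y-v\tau\omega).\tag{B.1}$$
Here $B_0^*$ is the result of applying one step to a bounded, compactly supported source at time zero.

Put $Y=z+\delta s^a$ and $X=\delta\tau^a-\xi$, with $\delta>0$ so small that $\mathbb EX<0$. Since $s^a$ is subadditive, a forward step increases $Y$ by at most $X$. In particular $\iint Y^+B_0^*\le C$.

The drift $\mathbb E(Y+X)^+-Y^+$ is at most $\mathbb EX^+$ everywhere. For $Y\ge0$ it equals $\mathbb E\max(X,-Y)$, so it is at most $-c<0$ when $Y$ exceeds some $K$. Multiply (B.1) by $Y^+$ and integrate; all the integrals are finite. This gives
$$c\iint_{Y\ge K}B^*\le C+C\iint_{Y<K}B^* .$$
On $\{Y<K\}$, Lemma 2 bounds $B^*$ by a polynomial in $s$ times $e^{-p\delta s^a}$. Moreover $B^*$ vanishes for $|y|>vs+R_0+1$. The right-hand side is therefore bounded independently of $T$ and $e$. $\square$

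**Proof of Lemma 4.** We use the truncated exponential moments of Fuk and Nagaev [14]. Let $\lambda=Kt^{-1}\log t$, with $K$ large.

*The case $\theta>0$.* Choose $\eta$ so that $X=4\eta\tau-\xi$ has negative mean, and choose $0<\delta\le1$ with $1+\delta<\nu$. We have $|X|\le C\tau$ and $e^y\le1+y+|y|^{1+\delta}e^{y^+}$. If $CK\varepsilon<\delta$ and $t$ is large, then
$$\mathbb E[e^{\lambda X};\tau\le\varepsilon t]\le1+\lambda\mathbb E[X;\tau\le\varepsilon t]+C\lambda^{1+\delta}t^{CK\varepsilon}\le1-c\lambda .$$
On the event in the lemma, $\sum_{i\le k}X_i\ge\eta t$. By Markov's inequality the sum over $k$ is at most $t^{-K\eta}/(c\lambda)$.

*The case $\theta=0$.* Take $\eta=1$ and $a<a'<\min(\nu,1)$. For $y\ge0$ we have $e^y-1\le y^{a'}e^y$. If $K\varepsilon<a'-a$ and $t$ is large, then
$$\mathbb E[e^{\lambda\tau-\ell/t^a};\tau\le\varepsilon t]\le\mathbb Ee^{-\ell/t^a}+C\lambda^{a'}t^{K\varepsilon}\le1-ct^{-a}.$$
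On the event in the lemma, $\lambda T_k-S_k/t^a\ge\frac K2\log t-1$. The sum is therefore at most $Ct^{a-K/2}$.

In both cases we first choose $K$ large and then $\varepsilon$ small. $\square$

## Appendix C

**Proof of Lemma 5(a).** By the definition of the norm, it suffices to take $\tilde\varphi$ to be the indicator of a unit ball with centre $y_0$.

A run from this source to $(t_k,x_k)$ has duration $t_k-s'>\varepsilon t$. The directions that meet the ball have measure at most $Ct^{1-d}$. For these directions,
$$|\ell-(D_0-\Lambda_k)|\le1,\qquad\text{where }D_0=v(t-s')-e\cdot(x-y_0).$$
Since $\ell\ge0$, the random sum inside $\mathcal G$ is at most
$$Cc\,t^{-\beta}\sum_ke^{-p(D_0-\Lambda_k)}1_{\{\Lambda_k\le D_0+1\}}.\tag{C.1}$$
By (R1), the sum in (C.1) is bounded in $L^2$, uniformly in $D_0$. $\square$

**Proof of Lemma 5(b).** Put
$$D=v(t-s')-|x|,\qquad\tau_k'=t_k-s',\qquad\Delta_k=|x_k|-e\cdot x_k,\qquad\varphi_1=e^{-pus'}\varphi .$$
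Then $D\to\infty$ and $e\cdot x_k-v\tau'_k=\Lambda_k-D$. The $k$-th random summand is
$$F_k=1_{\Omega_k}\,q^{\rm l}(\tau'_k)\,e^{p(\Lambda_k-D)}\big\langle\varphi_1(x_k-v\tau_k'\omega,\omega)\big\rangle .$$

A large sphere is locally close to a hyperplane. Hence, as $\tau\to\infty$ and $y/|y|\to e_\infty$,
$$|\mathbb S|(v\tau)^{d-1}\langle\varphi_1(y-v\tau\omega,\omega)\rangle=\Phi(|y|-v\tau)+o(1)\tag{C.2}$$
uniformly, where $\Phi(c)$ is the integral of $\varphi_1(\cdot,e_\infty)$ over the hyperplane $\{y'\cdot e_\infty=c\}$. Let $\chi(c)=e^{pc}\Phi(c)$. This function is continuous with compact support, and $\int\chi$ is the integral in the statement of the lemma.

Let $N=D/\mathbb E\ell$ and $k_\pm=\lfloor N\pm N^{2/3}\rfloor$. By Chebyshev's inequality, $\Lambda_{k_\pm}-D\to\pm\infty$ in probability. By (C.1), the terms with $k\notin[k_-,k_+]$ then contribute $o(t^{-\beta})$ in probability.

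We claim that, with probability tending to one, $\Omega_{k_+}$ holds, and that uniformly for $k\in[k_-,k_+]$,
$$\tau'_k/t\to\sigma,\qquad x_k/t\to v\sigma e_\infty,\qquad\Delta_k-\Delta_{k_-}\to0\quad\text{in probability.}\tag{C.3}$$
We also claim that $\Delta_{k_-}$ converges in law to a variable $\Delta$ with
$$\mathbb Ee^{-p\Delta}=(v\sigma/u)^{(d-1)/2}.\tag{C.4}$$

*The case $\theta=0$.* Here $N=O(\log t)$. Since $T_k^a\le\sum_{i\le k}\tau_i^a$, we have $T_{k_+}=O((\log t)^{1/a})$ in probability. The claims follow with $\Delta=0$, since $\sigma=1$ and $u=v$.

*The case $\theta>0$.* Here $N\,\mathbb E\ell\sim(v-u)t$ and $N\,\mathbb E\tau\sim(1-\sigma)t$. The law of large numbers gives the first two limits in (C.3), and also $\max_{i\le k_+}\tau_i=o(t)$. For $d=1$ we then have $\Delta_k=0$.

For $d\ge2$, let $e'\perp e$ be a unit vector. Integration by parts along rotations in the plane of $e$ and $e'$ gives
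$$\lambda\langle(\omega\cdot e')^2e^{\lambda\omega\cdot e}\rangle=\langle(\omega\cdot e)\,e^{\lambda\omega\cdot e}\rangle .$$
Taking $\lambda=pv\tau$, we find $\mathbb E(v\tau\,\omega\cdot e')^2=(v\mathbb E\tau-\mathbb E\ell)/p$.

The transverse steps are centred and isotropic. By the central limit theorem, $x_{k_-}^\perp/\sqrt t$ converges to a centred Gaussian vector in $\mathbb R^{d-1}$ with variance $(u-v\sigma)/p$ in each coordinate. By Kolmogorov's inequality, $x_k^\perp$ varies by $O(N^{1/3})$ over the window $[k_-,k_+]$. Since $\Delta_k=(1+o(1))|x_k^\perp|^2/(2v\sigma t)$, the last limit in (C.3) follows. The Gaussian integral equals $\big(1+\frac{u-v\sigma}{v\sigma}\big)^{-(d-1)/2}$, which is (C.4).

It remains to sum the terms. We have $|x_k|-v\tau'_k=\Lambda_k-D+\Delta_k$. By (R1) and (C.3), the number of non-zero terms in the window is bounded in probability. Lemma 1, (C.2) and (C.3) therefore give
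$$t^\beta\sum_kF_k-c_1e^{-p\Delta_{k_-}}\sum_{k\ge k_-}\chi(\Lambda_k-D+\Delta_{k_-})\to0\quad\text{in probability},$$
where
$$c_1=\frac{r\tau_0^\mu}{(1-\alpha rm)^2\,|\mathbb S|\,\sigma^\mu(v\sigma)^{d-1}} .$$
Both terms are bounded in $L^2$, by (C.1) and (R1), so the convergence also holds in mean.

Finally, condition on the first $k_-$ steps. The variable $\ell$ is non-arithmetic, and $D-\Lambda_{k_-}-\Delta_{k_-}\to\infty$ in probability. By (R3) and (C.4), the expectation tends to
$$\frac{c_1}{\mathbb E\ell}\Big(\frac{v\sigma}u\Big)^{(d-1)/2}\int\chi=c_0\int\chi .\qquad\square$$

## References

[1] H. Stage, S. Fedotov, V. Méndez. Proliferating Lévy walkers and front propagation. arXiv:1512.08559.

[2] V. Zaburdaev, S. Denisov, J. Klafter. Lévy walks. *Rev. Mod. Phys.* 87 (2015).

[3] M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* 44 (1983).

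[4] J. Gärtner. Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities. *Math. Nachr.* 105 (1982).

[5] C. Graham. The Bramson correction for Fisher–KPP equations with nonlocal diffusion. arXiv:2005.04524.

[6] E. Bouin, V. Calvez, G. Nadin. Propagation in a kinetic reaction-transport equation: travelling waves and accelerating fronts. arXiv:1307.8325.

[7] E. Bouin, N. Caillerie. Spreading in kinetic reaction-transport equations in higher velocity dimensions. arXiv:1705.02191.

[8] D. Finkelshtein, Y. Kondratiev, P. Tkachov. Doubly nonlocal Fisher–KPP equation: speeds and uniqueness of traveling waves. arXiv:1804.10259.

[9] F. Mori, P. Le Doussal, S. N. Majumdar, G. Schehr. Condensation transition in the late-time position of a run-and-tumble particle. *Phys. Rev. E* 103 (2021), 062134.

[10] J. Barral, Y. Hu, T. Madaule. The minimum of a branching random walk outside the boundary case. arXiv:1406.6971.

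[11] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[12] O. Diekmann, H. G. Kaper. On the bounded solutions of a nonlinear convolution equation. *Nonlinear Anal.* 2 (1978).

[13] S. Foss, D. Korshunov, S. Zachary. *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed. Springer, 2013.

[14] S. V. Nagaev. Large deviations of sums of independent random variables. *Ann. Probab.* 7 (1979).
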